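\documentclass[a4paper,11pt]{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

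\title[Large-time profile of polytropic fluids]{A short proof of the
large-time convergence of the density in polytropic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carles, Carrapatoso and Hillairet showed that the rescaled density of a
polytropic fluid, possibly viscous or quantum, converges in large time, and
that the limit is an integrable function for a range of exponents. We give a
half-page proof which does not use the momentum equation. Their statement
includes one borderline exponent, $\gamma=1+1/d$ with viscosity, which their
argument does not reach. We show that integrability of the limit is false in
general at this exponent, and true for solutions satisfying the energy
inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$, $\gamma>1$ and $\eps,\nu\ge0$. A polytropic fluid in $\R^d$, with
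density $\rho$ and velocity $u$, is governed by
\begin{align*}
&\partial_t\rho+\Div(\rho u)=0,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma
 =\Div\Big(\frac{\eps^2}{4}\rho\nabla^2\ln\rho+\nu\rho\,\mathbf Du\Big),
\end{align*}
where $\mathbf Du$ is the symmetric part of $\nabla u$. Depending on which of
$\eps,\nu$ vanish, this is the Euler, Euler--Korteweg, Navier--Stokes or
quantum Navier--Stokes system. Carles, Carrapatoso and Hillairet \cite{CCH}
proved that the density spreads linearly in time and that, once the spreading
is scaled out, it converges. The purpose of this note is to simplify their
proof.

\subsection{Main results}
We keep the setting of \cite{CCH}. Let $\alpha=\min(2,d(\gamma-1))$, and let
$\tau$ solve $\ddot\tau=\frac\alpha2\tau^{-1-\alpha}$, $\tau(0)=1$,
$\dot\tau(0)=0$. Then $\tau$ is convex and $\dot\tau^2=1-\tau^{-\alpha}$, so
\begin{equation}\label{eq:tau}
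0<\dot\tau<1,\qquad c(1+t)\le\tau(t)\le1+t\qquad(t>0)
\end{equation}
for some $c>0$. Put $y=x/\tau$, $\rho=\tau^{-d}R(t,y)$ and
$u=\tau^{-1}U(t,y)+\dot\tau y$. In terms of $\sqrt R$ and
$\Lambda=\sqrt R\,U$, the system reads
\begin{align}
&\partial_tR+\frac1{\tau^2}\Div(\sqrt R\Lambda)=0,\label{eq:mass}\\
&\partial_t(\sqrt R\Lambda)+\frac{\Div(\Lambda\otimes\Lambda)}{\tau^2}
+\frac{\alpha\,yR}{2\tau^\alpha}+\frac{\nabla R^\gamma}{\tau^{d(\gamma-1)}}
=\frac1{\tau^2}\Div\Big(\frac{\eps^2}2\mathbb K+\nu\sqrt R\,\mathbb T^s\Big)
+\frac{\nu\dot\tau}\tau\nabla R.\label{eq:mom}
\end{align}
Here $\mathbb K=\sqrt R\nabla^2\sqrt R-\nabla\sqrt R\otimes\nabla\sqrt R$, and
$\mathbb T^s$ is the symmetric part of a tensor $\mathbb T$ which stands for
$\sqrt R\nabla U$, in the sense that
\begin{equation}\label{eq:T}
\sqrt R\,\mathbb T=\nabla(\sqrt R\Lambda)-2\Lambda\otimes\nabla\sqrt R.
\end{equation}
The pseudo-energy and its dissipation are
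\begin{align*}
\EE&=\frac1{2\tau^2}\int\big(|\Lambda|^2+\eps^2|\nabla\sqrt R|^2\big)
+\frac\alpha{4\tau^\alpha}\int|y|^2R
+\frac1{(\gamma-1)\tau^{d(\gamma-1)}}\int R^\gamma,\\
\DD&=\frac{\dot\tau}\tau\Big\{\frac1{\tau^2}\int\big(|\Lambda|^2
+\eps^2|\nabla\sqrt R|^2\big)+\frac{\alpha^2}{4\tau^\alpha}\int|y|^2R
+\frac d{\tau^{d(\gamma-1)}}\int R^\gamma\Big\}
+\frac\nu{\tau^4}\int|\mathbb T^s|^2 .
\end{align*}

\begin{notations}
We write $\mathbb P(\R^d)$ for the probability measures, with convergence
tested on bounded continuous functions, and $\mathbb P_2(\R^d)$ for those with
finite second moment. Integrals without a domain are over $\R^d$. As in
\cite{CCH}, $R$ is identified with its weakly continuous representative in
time; for any other representative, read limits as essential limits.
\end{notations}

\subsubsection{Convergence of the density}
The hypotheses of \cite{CCH} are the following.
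\begin{itemize}
\item[(H1)] $\sqrt R\in L^\infty(0,\infty;L^2)\cap
L^\infty_{\rm loc}(0,\infty;L^{2\gamma})$,
$(\eps+\nu)\sqrt R\in L^\infty_{\rm loc}(0,\infty;H^1)$, and
$R(t)\in\mathbb P_2(\R^d)$ for a.e.\ $t$.
\item[(H2)] $\Lambda\in L^\infty_{\rm loc}(0,\infty;L^2)$.
\item[(H3)] Equations \eqref{eq:mass}--\eqref{eq:mom} hold in the sense of
distributions. If $\nu>0$, then $\mathbb T\in L^2_{\rm loc}(0,\infty;L^2)$
and \eqref{eq:T} holds.
\item[(H4)] For some $C_0>0$ and all $t>0$,
\[
\EE(t)\le C_0\Big(\frac1{(1+t)^\alpha}
+\nu\,\frac{\one_{\alpha\ne1}+\ln(1+t)\one_{\alpha=1}}{1+t}\Big),
\qquad \int|y|^2R(t)+\int_0^\infty\DD\le C_0 .
\]
\end{itemize}

\begin{theorem}\label{theo:main}
Under \textup{(H1)--(H4)}, there is $R_\infty\in\mathbb P_2(\R^d)$ such that
$R(t)\rightharpoonup R_\infty$ in $\mathbb P(\R^d)$ as $t\to\infty$. Moreover
$R_\infty\in L^1(\R^d)\cap L^{1+\alpha/d}(\R^d)$ in each of these cases:
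\begin{itemize}
\item $\eps=\nu=0$ and $1<\gamma\le1+2/d$;
\item $\eps>0$, $\nu=0$ and $\gamma>1$;
\item $\eps\ge0$, $\nu>0$ and $1<\gamma<1+1/d$;
\item $\eps\ge0$, $\nu>0$ and $\gamma=1+1/d$, provided that $\tau\EE$ is
bounded.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.2]{CCH}, except for the proviso in the last case,
which is discussed below.

The proof in \cite{CCH} splits the momentum equation into five terms, bounds
$RU$ in $W^{-3,p'}$, and deduces convergence of $R$ in $W^{-4,p'}$. A direct
use of \eqref{eq:mass} is considered there and abandoned, because a bound on
$\EE$ only shows that the mass flux is $O(1/t)$. But $\EE$ decays, and this
makes the flux integrable in time. The momentum equation, the dissipation and
the negative Sobolev spaces are then unnecessary.

\begin{remark}
We do not claim the flux bound as new. It is applied to the weight $|y|^2$ in
the introduction of \cite{CCH}. The closest earlier work is by Carles,
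Chauleur and Ferriere \cite[Section~5.1]{CCF}, \cite[Section~4]{CCFsem}. They
use this bound, with Kantorovich--Rubinstein duality, to show that the
rescaled density of the nonlinear Schr\"odinger equation depends continuously
on the power, uniformly in time. That result concerns neither general weak
solutions of the fluid system nor the integrability of the profile. Here no
transport distance or duality theorem is needed, and one inequality gives all
the integrability statements. Obtaining a limit density from an integrable
flux is also a known device for other fluid models; see e.g.\ \cite{Danchin}.
\end{remark}

\subsubsection{The borderline exponent}
For $\nu>0$ and $\gamma=1+1/d$, \cite[Theorem~1.2]{CCH} asserts that
$R_\infty\in L^1$ with no proviso. The argument given there requires
$\int R^\gamma$ to be bounded, whereas at this exponent (H4) only gives
$\int R^\gamma=O(\ln t)$. No proof can fill this gap, because the assertion is
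false as stated.

\begin{proposition}\label{prop:counter}
Let $d\ge4$, $\eps=0$, $\nu>0$ and $\gamma=1+1/d$. There is a solution
satisfying \textup{(H1)--(H4)}, with $\Lambda=0$ on $\{R=0\}$, such that
$R_\infty\notin L^1(\R^d)$.
\end{proposition}

The bound in (H4) is derived in \cite{CCH} from a pseudo-energy balance. For
solutions which satisfy this balance, even as an inequality, the logarithm can
be removed and the assertion is recovered in every dimension.

\begin{proposition}\label{prop:nolog}
Let $d\ge1$, $\eps\ge0$, $\nu>0$ and $\gamma=1+1/d$. Assume
\textup{(H1)--(H4)} and, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:EI}
\dot\EE+\DD\le-\nu\frac{\dot\tau}{\tau^3}\int\sqrt R\,\tr\mathbb T .
\end{equation}
Then $\tau\EE$ is bounded, and hence $R_\infty\in L^1(\R^d)\cap L^\gamma(\R^d)$.
\end{proposition}

We do not decide whether (H1)--(H4) alone imply $R_\infty\in L^1$ at this
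exponent when $d\le3$ or $\eps>0$.

\subsection{Outline of the paper}
Section~\ref{sec:main} is the entire proof of Theorem~\ref{theo:main}, and
uses nothing that follows it. The rest concerns only the borderline exponent:
Proposition~\ref{prop:nolog} is proved in Section~\ref{sec:nolog}, and
Proposition~\ref{prop:counter} in Appendix~\ref{sec:counter}.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

\emph{Convergence.} Let $\varphi\in C_c^\infty(\R^d)$. By \eqref{eq:mass}, the
Cauchy--Schwarz inequality and $\int R=1$,
\begin{equation}\label{eq:flux}
\Big|\ddt\int R\varphi\Big|
=\frac1{\tau^2}\Big|\int\sqrt R\,\Lambda\cdot\nabla\varphi\Big|
\le\frac{\sqrt{2\EE}}\tau\,\|\nabla\varphi\|_{L^\infty}.
\end{equation}
By (H4), $\EE$ decays like a negative power of $1+t$, so the right-hand side
is integrable on $(0,\infty)$ in view of \eqref{eq:tau}. Hence
$\int R(t)\varphi$ has a limit. This limit is a positive linear form in
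$\varphi$, that is, a measure $R_\infty$. The bound $\int|y|^2R(t)\le C_0$
passes to $R_\infty$, and it gives $\int_{|y|>r}R(t)\le C_0/r^2$ for all $t$.
So no mass escapes: $R_\infty\in\mathbb P_2(\R^d)$, and the convergence holds
in $\mathbb P(\R^d)$.

\medskip
\emph{Integrability.} Let $q=1+\alpha/d$. In each of the four cases,
$\tau^\alpha\EE$ is bounded (by (H4) in the first three), and
\[
\int R^q\le C\tau^\alpha\EE .
\]
Indeed, if $\gamma\le1+2/d$ then $q=\gamma$, and this is the pressure term of
$\EE$. Otherwise $\eps>0$ and $\alpha=2$, and this follows from the
Gagliardo--Nirenberg inequality
$\int f^{2+4/d}\le C\|\nabla f\|_{L^2}^2\|f\|_{L^2}^{4/d}$ with $f=\sqrt R$.
Therefore $|\int\varphi\dd R_\infty|\le C\|\varphi\|_{L^{q'}}$ for all
$\varphi\in C_c^\infty(\R^d)$. Thus $R_\infty$ is an $L^q$ function, and it
has mass one.\qed

\begin{remark}
Integrating \eqref{eq:flux} also gives a rate. For instance, if $\nu=0$, the
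error is $O(t^{-\alpha/2}\|\nabla\varphi\|_{L^\infty})$. The computations of
\cite{CCH} give a better exponent in the weaker norm $W^{-4,p'}$. That rate is
not part of their theorem, and we do not recover it.
\end{remark}

\section{Proof of Proposition~\ref{prop:nolog}}\label{sec:nolog}

The point is that the right-hand side of \eqref{eq:EI} involves the derivative
of the entropy $H=\int R\ln R$:
\begin{equation}\label{eq:H}
\dot H=\frac2{\tau^2}\int\Lambda\cdot\nabla\sqrt R
=-\frac1{\tau^2}\int\sqrt R\,\tr\mathbb T .
\end{equation}
To justify this, note that $M=\sqrt R\Lambda$ belongs to
$L^1_{\rm loc}(0,\infty;W^{1,1})$ by \eqref{eq:T}. The second equality is then
$\int\Div M=0$. Also $\partial_tR\in L^1_{\rm loc}(0,\infty;L^1)$. Define $h_k$
by $h_k(0)=0$ and $h_k'(r)=1+\ln\min(k,\max(r,1/k))$. Since $h_k'(R)$ is
bounded and $|M||\nabla h_k'(R)|\le2|\Lambda||\nabla\sqrt R|\in L^1$, we may
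integrate by parts:
\[
\ddt\int h_k(R)=-\frac1{\tau^2}\int h_k'(R)\Div M
=\frac2{\tau^2}\int_{1/k<R<k}\Lambda\cdot\nabla\sqrt R .
\]
We have
$|h_k(R)|\le R(2+|\ln R|)\le C(R+R^\gamma+|y|^2R+e^{-|y|^2/2})$, and
$\nabla\sqrt R=0$ a.e.\ on $\{R=0\}$. Letting $k\to\infty$ gives \eqref{eq:H}.

Here $\alpha=1$, so $\DD\ge\dot\tau\EE/\tau$, and \eqref{eq:EI} yields
$\ddt(\tau\EE)\le\nu\dot\tau\dot H$. As $\dot\tau$ is increasing,
$\tau\EE/\dot\tau-\nu H$ is nonincreasing. By Jensen's inequality,
$H\le d\ln\int R^\gamma\le d\ln(\tau\EE)$. Hence, for $t\ge1$,
\[
\tau\EE\le\frac{\tau\EE}{\dot\tau}\le C+\nu d\ln(\tau\EE),
\]
so $\tau\EE$ is bounded. For $t\le1$ this follows from (H4).\qed

\appendix

\section{Proof of Proposition~\ref{prop:counter}}\label{sec:counter}

In this appendix $d\ge4$, $\eps=0$, $\nu>0$ and $\gamma=1+1/d$, so $\alpha=1$.
We write $L=\ln(e+t)$.

The solution is a sum of countably many parcels of fluid with disjoint
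supports. The first parcel is made to converge to a singular measure. The
others move rigidly, and they cancel its error in \eqref{eq:mom}. Cancelling
an error by successive fast, concentrated flows is the idea of convex
integration \cite{DLS,DS}. The Hahn--Banach argument with monotone maps is
akin to that of Cavalletti and Westdickenberg \cite{CW}.

\subsection{Parcels}
Call a line or a two-dimensional plane \emph{rational} if it is affinely
spanned by points of $\Q^d$. Points of $\R^{d-2}$ have zero $H^1$ capacity. So
for the $j$-th rational plane there is a smooth $\zeta_j\ge0$, equal to $1$
near that plane, with $\|\zeta_j\|_{H^1((0,1)^d)}\le2^{-j}\delta_0$. Take a
nonzero $b_0\in C_c^\infty((0,1)^d)$ with $0\le b_0\le1$, and take $\delta_0$
small. Normalizing $(b_0-\sum_j\zeta_j)_+$ gives a function
$0\le b\in H^1\cap L^\infty$ with $\int b^2=1$, whose compact support
$B\subset(0,1)^d$ meets no rational plane. Put $\beta=b^2$. It follows that
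\begin{equation}\label{eq:cyl}
\text{the closed cylinder } x+rB+\R\xi\text{ meets no rational line}
\end{equation}
whenever $x,\xi\in\Q^d$ and $0<r\in\Q$.

A \emph{parcel} is given by a mass $m\in(0,1]$ and a smooth family
$(Y_t)_{t\ge0}$ of diffeomorphisms of $\R^d$. We require that $Y_t(B)$ stay in
$(0,\infty)^d$ and in one fixed cylinder of the form \eqref{eq:cyl}. The
density $R(t)$ of the parcel is the image of $m\beta$ under $Y_t$, and its
velocity is defined by $U(t,Y_t)=\tau^2\partial_tY_t$. Then \eqref{eq:mass}
and \eqref{eq:T} hold, with $\mathbb T=\sqrt R\nabla U$.

The \emph{defect} $F$ of the parcel is the left side of \eqref{eq:mom} minus
the right side. Since $\beta\in W^{1,1}\cap L^\infty$, we have
$F\in C([0,\infty);L^1)$, and
\begin{equation}\label{eq:F}
\begin{aligned}
\pair F\phi={}&m\int\partial_t(\tau^2\partial_tY_t)\cdot\phi(Y_t)\,\beta\dd a\\
&+\int\Big(\frac R{2\tau}\,y\cdot\phi+\frac{\nu\dot\tau R-R^\gamma}\tau\Div\phi
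+\frac\nu{\tau^2}R\,\mathbf DU:\nabla\phi\Big)\dd y .
\end{aligned}
\end{equation}
We also set $K=\tau^{-2}\int R|U|^2$. For parcels whose supports are disjoint
at each time, both $F$ and $K$ are additive.

Let $Q_k=[0,k]^d$ and $|\phi|_k=\sup_{Q_k}|\phi|$. Let $\MM_k$ be the cone of
$C^1$ maps $\phi:Q_k\to[0,\infty)^d$ which are monotone, meaning that
$(\phi(y)-\phi(z))\cdot(y-z)\ge0$. Such maps satisfy $\partial_i\phi_i\ge0$.
The identity map, denoted by $y$, belongs to $\MM_k$.

\subsection{The first parcel}
Let $\lambda_n=2^{4^n}$. Let $\theta:\R\to[0,\frac12]$ be smooth, equal to $0$
on $(-\infty,1]$ and to $\frac12$ on $[2,\infty)$. Define
\[
J(t,s)=\prod_{n\ge1}\big(1+\theta(t/\lambda_n^2)\cos\lambda_ns\big),\qquad
\Psi(t,s)=\int_0^sJ(t,s')\dd s',
\]
and $Y_t(a)=(\Psi(t,a_1),a_2,\dots,a_d)$. The corresponding parcel stays in
$B+\R e_1$. It also stays in $Q_7$, because $\Psi(t,2\pi)=2\pi$.

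\begin{lemma}\label{lem:first}
This parcel satisfies $R^2\lesssim L$, $K\lesssim L/\tau$,
$|\nabla U|\lesssim\tau$, and $|\pair F\phi|\lesssim|\phi|_7L/\tau$ for
$\phi\in\MM_7$. Its density converges to a nonzero singular measure.
\end{lemma}

\begin{proof}
The parcel is at rest for $t\le\lambda_1^2$. For
$\lambda_n^2\le t\le\lambda_{n+1}^2$ we have $2^{-n}\le J\le2^n$ and
$4^n\le L$, so $R^2\lesssim L$. On this interval $U=0$ unless
$t\le2\lambda_n^2$. In that case $\tau$ is comparable to $\lambda_n^2$, and
\[
\partial_t\Psi=\lambda_n^{-2}\theta'(t/\lambda_n^2)P'(s),\qquad
P''=\cos(\lambda_ns)\prod_{j<n}\big(1+\tfrac12\cos\lambda_js\big),
\]
where $P$ is a cosine polynomial of mean zero. The frequencies of $P''$ are at
least $\lambda_n/2$, and its coefficients are nonnegative with sum at most
$2^n$. Hence $|P|+|P'|^2\lesssim L/\tau$, which bounds $K$. Moreover
$|\nabla U|=\tau^2|\partial_t\ln J|\lesssim\tau$.

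Let $\phi\in\MM_7$ with $|\phi|_7\le1$. The matrix $\mathbf DU$ is diagonal
and $\int_{Q_7}|\partial_i\phi_i|\lesssim1$, so the second integral in
\eqref{eq:F} is $O(L/\tau)$. Next,
$\partial_t(\tau^2\partial_t\Psi)=c(t)P'$ with $c$ bounded. So the first term
in \eqref{eq:F} equals
$-mc\int P(a_1)\,\partial_{a_1}(\beta\,\phi_1\circ Y_t)\dd a$. This is also
$O(L/\tau)$, because $\phi_1\circ Y_t$ is nondecreasing in $a_1$ with values
in $[0,1]$, and $\beta\in W^{1,1}\cap L^\infty$.

Finally, $\Psi(t,\cdot)$ converges uniformly to a function $\Psi_\infty$,
since $\sum2^n/\lambda_n<\infty$. We use Zygmund's theorem on Riesz products
\cite[Chapter~V, \S7]{Z}: for positive integers with
$\lambda_{n+1}\ge4\lambda_n$, the limit of
$\int_0^s\prod_{n\le N}(1+\frac12\cos\lambda_ns')\dd s'$ has derivative zero
almost everywhere. So $\Psi_\infty$ maps a set of full measure onto a null
set. The limit of $R(t)$ is the image of $m\beta$ under
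$a\mapsto(\Psi_\infty(a_1),a_2,\dots,a_d)$, and is therefore singular.
\end{proof}

\subsection{Oscillating parcels}

\begin{lemma}\label{lem:osc}
Let $k\ge1$ be an integer, and let $f\in C([0,\infty);L^1(Q_k))$ satisfy
$\pair{f(t)}\phi\ge0$ for all $t\ge0$ and $\phi\in\MM_k$. Let $\delta,T>0$,
and let finitely many parcels be given. Then there are finitely many new
parcels in $Q_{k+1}$, with $\nabla U=0$, disjoint from each other and from the
given ones, with the following properties. Their total density satisfies
$\|\sqrt R\|_{H^1}^2+\|R\|_{L^\infty}\le\delta$. Their total defect $G$ and
their total $K$ satisfy
\begin{align}
\pair{f+G}\phi&\ge-\delta|\phi|_{k+1}/\tau
 &&(t\ge0,\ \phi\in\MM_{k+1}),\label{eq:o1}\\
K+\pair Gy&\le\delta/\tau&&(t\ge0),\label{eq:o2}\\
\pair{f+G}y&\le\delta&&(t\le T).\label{eq:o3}
\end{align}
\end{lemma}

\begin{proof}
Throughout, $\phi$ ranges over $\{\phi\in\MM_{k+1}:|\phi|_{k+1}\le1\}$, and
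all errors are uniform in $\phi$. Fix a small $\delta'>0$.

\emph{Step 1: approximation of $f$.} Take a probability density
$\eta\in C_c^\infty((0,\kappa)^d)$, with $\kappa\le1$ rational, and put
$\phi^\eta(y)=\int\phi(y+z)\eta(z)\dd z$. For $\kappa$ small, continuity of
translations in $L^1$ gives $|\pair{f(t)}{\phi-\phi^\eta}|\le\delta'$ for
$t\le T+1$. The maps $\phi^\eta$ and $y$ lie in a compact set
$\mathcal K\subset C^1(Q_k)$.

For $x,\xi\in\Q^d$ with $x\pm\xi\in Q_k$, define
\[
\ell_{x,\xi}(\psi)=\frac1{2\pi}\int_0^{2\pi}
\xi\cdot\psi(x+\xi\sin\vartheta)\sin\vartheta\dd\vartheta .
\]
Let $\mathcal C$ be the convex cone generated by these functionals and by the
evaluations $\psi\mapsto\psi_i(x)$ at points $x\in Q_k$ with $x_i=0$. Suppose
that all elements of $\mathcal C$ are nonnegative at some $\psi\in C^1(Q_k)$.
Letting $\xi\to0$ shows that $\psi$ is monotone, and then $\psi_i\ge0$ on
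$Q_k$. So $\psi\in\MM_k$ and $\pair{f(t)}\psi\ge0$.

It follows that each $f(t)$ is a uniform limit on $\mathcal K$ of elements of
$\mathcal C$. Otherwise, by the Hahn--Banach theorem, a signed measure $\mu$
on $\mathcal K$ would separate $f(t)$ from $\mathcal C$, and
$\psi=\int_{\mathcal K}\tilde\psi\dd\mu(\tilde\psi)$ would contradict the
previous paragraph.

Take finitely many $\chi_l\in C_c^\infty((-1,T+1))$ with $\sum\chi_l^2\le1$,
with equality on $[0,T]$, and with supports so short that $f$ is almost
constant in $L^1$ on each. Approximate $f$ at one time in each support. Then
discard the evaluations, which are nonnegative at $\phi^\eta$ and vanish at
$y$. We obtain a finite sum $g_t$ of terms $p\,\chi(t)^2\ell_{x,\xi}$, with
$p>0$, such that
\begin{equation}\label{eq:g}
\pair{f(t)}\phi-g_t(\phi^\eta)\ge-3\delta'\one_{t\le T+1}\quad(t\ge0),\qquad
\pair{f(t)}y-g_t(y)\le3\delta'\quad(t\le T).
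\end{equation}

\emph{Step 2: realization of $g_t$.} Consider one term $p\chi^2\ell_{x,\xi}$.
Divide $[0,\kappa]^d$ into small cubes $C_i=z_i+[0,s]^d$, and put
$\eta_i=\int_{C_i}\eta$. Let $N\ge3$ and $\omega>0$. For each $i$ with
$\eta_i>0$ and each $1\le j\le N$, introduce the parcel of mass
$p\eta_i/(N\omega^2)$ with
\[
Y_t(a)=x+z_i+r_{ij}a+\xi\sin\vartheta_j(t),\qquad
\vartheta_j(t)=\frac{2\pi j}N+\omega\int_0^t\frac\chi\tau .
\]
It stays within $\sqrt d\,r_{ij}$ of the segment $x+z_i+[-1,1]\xi$. By
\eqref{eq:cyl}, this segment is at positive distance from the cylinders of the
finitely many earlier parcels. So we can choose rational numbers
$0<r_{ij}\le s$ one after another, independently of $\omega$, so that all
parcels are disjoint.

The total $K$ of these parcels is
$p\chi^2|\xi|^2/2=p\chi^2\ell_{x,\xi}(y)$. By \eqref{eq:F}, their total defect
applied to $\phi$ is
\[
-\frac{p\chi^2}N\sum_j\sin\vartheta_j\sum_i\eta_i
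\int\xi\cdot\phi(x+\xi\sin\vartheta_j+z_i+r_{ij}a)\,\beta\dd a
+O\Big(\frac1{\omega\tau}\Big)
\]
as $\omega\to\infty$. Let $v\in Q_k$, $z'\in C_i$ and
$z\in C_i\cap\operatorname{supp}\eta$. For $s$ small, monotonicity between the
points $v+z'$ and $v+z\pm\sqrt s\,\xi$ gives
\[
\pm\xi\cdot\big(\phi(v+z')-\phi(v+z\pm\sqrt s\,\xi)\big)\le2\sqrt{ds}.
\]
Integrate this against $\eta(z)\dd z$ on $C_i$, and sum over $i$. Since $\eta$
is smooth, the sum over $i$ in the defect equals
$\xi\cdot\phi^\eta(x+\xi\sin\vartheta_j)+O(\sqrt s)$, with a constant
independent of the $r_{ij}$. The sum over $j$ is then a Riemann sum for
$\ell_{x,\xi}(\phi^\eta)$, and the $\phi^\eta$ are uniformly Lipschitz.
Adding up all the terms of $g_t$, we get
\[
K=g_t(y),\qquad
\pair G\phi=-g_t(\phi^\eta)+O\Big(\sqrt s+\frac1N\Big)\one_{t\le T+1}
+O\Big(\frac1{\omega\tau}\Big).
\]
Note that $g_t(y^\eta)=g_t(y)$, because $g_t$ vanishes on constants. Choose
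first $\delta'$, then $s$ and $N$, then the $r_{ij}$, and finally $\omega$.
With \eqref{eq:g}, this gives \eqref{eq:o1}--\eqref{eq:o3}. The bound on $R$
holds for large $\omega$, since the masses are $O(\omega^{-2})$.
\end{proof}

\subsection{The induction}
Let $m_n=\frac{24}{25}2^{-d}25^{-n}$, so that $\sum_{n\ge0}m_n=2^{-d}$. Let
$w=AL/\tau$, with $A\ge1$ to be fixed. Define $\sigma$ by
$\ddt(\tau^2\dot\sigma)=w$ and $\sigma(0)=\dot\sigma(0)=0$. Then
$0\le\tau^2\dot\sigma\lesssim L^2$, so $\sigma$ is bounded and
$\tau^2\dot\sigma^2\lesssim w$. Take an integer $k_0\ge7+\sup\sigma$, and put
$k_n=4^nk_0$. Then $\sum m_nk_n^2<\infty$.

We construct increasing finite families of disjoint parcels. The $n$-th family
lies in $Q_{k_n}$. Its mass is $m_0+\dots+m_n+\mu_n$, with
$0\le\mu_n\le m_{n+1}/2$. Its total defect $f_n$ satisfies
\begin{equation}\label{eq:ind}
\pair{f_n}\phi\ge-\tfrac16m_{n+1}w\,|\phi|_{k_n}\qquad(t\ge0,\ \phi\in\MM_{k_n}).
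\end{equation}
For $n=0$, take the parcel of Lemma~\ref{lem:first} with mass $m_0$. Fix $A$
so large that \eqref{eq:ind} holds for $n=0$ and
$A\ge300\|\nabla\beta^\gamma\|_{L^1}$.

Given the $n$-th family, put $\mathbf e=(1,\dots,1)$, and add the parcel of
mass $m=m_{n+1}-\mu_n$ with $Y_t(a)=a+(2k_n+\sigma(t))\mathbf e$. It lies in
$[2k_n,3k_n]^d$. Write its defect as $F'+F''$, where
$F''=\tau^{-1}\nabla R^\gamma$. Then $\|F''\|_{L^1}\le m_{n+2}w/12$.

For $\phi\in\MM_{3k_n}$, $y\in Q_{k_n}$ and $z\in[2k_n,3k_n]^d$, we have
\[
k_n|\phi(y)|\le\phi(y)\cdot(z-y)\le\phi(z)\cdot(z-y)
\le3k_n\,\mathbf e\cdot\phi(z).
\]
By \eqref{eq:F}, it follows that
\[
\pair{F'}\phi\ge mw\int\mathbf e\cdot\phi(Y_t)\,\beta\dd a
\ge\tfrac16m_{n+1}w|\phi|_{k_n}.
\]
So Lemma~\ref{lem:osc} applies to $f=f_n+F'$, with $k=3k_n$, $T=n+1$ and
$\delta=m_{n+2}/12$. Adding the parcels it provides completes the next family.
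Its defect is $f_{n+1}=f_n+F'+G+F''$, and \eqref{eq:o1} gives \eqref{eq:ind}
at rank $n+1$.

We record two further estimates. By \eqref{eq:o3},
\begin{equation}\label{eq:vir}
\pair{f_{n+1}}y\le Cm_nk_n\qquad(t\le n+1).
\end{equation}
Also $\pair{F'+F''}y\le Cm_nk_n^2w$. By \eqref{eq:o2}, the total $K$ of the
parcels added at this step is therefore at most
$\pair{f_n-f_{n+1}}y+Cm_nk_n^2w$. This sum telescopes. By \eqref{eq:ind} and
Lemma~\ref{lem:first}, the total $K$ of all the parcels is $O(w)$.

\subsection{Conclusion}
Let $(\sqrt R,\Lambda,\mathbb T)$ be the sum of all the parcels and of their
images under the $2^d$ sign changes $S$ of the coordinates. The supports are
disjoint at each time, so the nonlinear terms of \eqref{eq:mass}--\eqref{eq:T}
are sums over parcels as well. The parcels added at step $n$ contribute
$O(m_n)$ to $\|\sqrt R\|_{H^1}^2+\|R\|_{L^\infty}$, $O(m_nk_n^2)$ to the
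second moment, and nothing to $\mathbb T$. Together with the bound on $K$,
this shows that all the series converge, and that (H1), (H2), \eqref{eq:mass}
and \eqref{eq:T} hold. The total mass is one, and $\Lambda=0$ on $\{R=0\}$.
The second moment is bounded, and Lemma~\ref{lem:first} gives
$\EE\lesssim L/\tau$ and $\DD\lesssim L/\tau^2$. So (H4) holds.

It remains to check \eqref{eq:mom}. Let $\phi\in C_c^\infty(\R^d)^d$. The
defect of the symmetrized $n$-th family, applied to $\phi$, is
$\pair{f_n}{\tilde\phi}$, where $\tilde\phi=\sum_SS\phi\circ S$. Since
$\tilde\phi_i=0$ on $\{y_i=0\}$, both maps $Cy\pm\tilde\phi$ belong to every
$\MM_k$ when $C$ is large. By \eqref{eq:ind} and \eqref{eq:vir},
\[
|\pair{f_n}{\tilde\phi}|\le C\pair{f_n}y+C'm_nk_nw\le C''m_nk_n\qquad(t\le n).
\]
This tends to zero, so \eqref{eq:mom} holds.

Finally, $R_\infty$ dominates the limit of the first parcel, which is a
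nonzero singular measure. Hence $R_\infty\notin L^1(\R^d)$.\qed

\end{document}
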